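\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\sX}{\mathscr X}
\newcommand{\tX}{\widetilde X}
\newcommand{\hX}{\widehat X}
\newcommand{\tW}{\widetilde W}
\newcommand{\hW}{\widehat W}
\newcommand{\oS}{\overline S}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\NG}{\operatorname{NG}}

\title[Normal stable limits of Horikawa surfaces]{A short proof of the classification of normal stable limits of Horikawa surfaces}
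\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akaike, Enokizono, Hattori and Koto proved that a $\QQ$-Gorenstein smoothable normal stable surface with $K^2=2p_g-4$ belongs to one of seven classes.
We give a short proof of this theorem, for every $p_g$ and for arbitrary log canonical singularities, by specializing a few linear systems from the smooth fibers and applying adjunction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A minimal surface of general type is called a Horikawa surface when it attains equality in Noether's inequality, that is, when
\[
K_X^2=2p_g(X)-4.
\]
In this paper we give a short proof of the classification of the normal stable limits of these surfaces, which is due to Akaike-Enokizono-Hattori-Koto \cite{AEHK}.

\subsection{Background}

Horikawa \cite{Hor} showed that the canonical map of such a surface has degree two and that its image is a surface of minimal degree.
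By the work of Koll\'ar-Shepherd-Barron \cite{KSB} and Alexeev \cite{Ale}, the moduli space is compactified by stable surfaces, and one would like to know how much of Horikawa's description survives on the boundary.

Chen \cite{Che} proved that it survives for a normal stable surface whose canonical image is two-dimensional.
It fails in general.
Lee-Park \cite{LP}, building on the rational blowdowns of Fintushel-Stern \cite{FS}, found limits with two non-Gorenstein points, and their canonical image is a curve.
For $p_g=3$, the Gorenstein stable surfaces were classified by Anthes \cite{Ant} and the normal limits by Evans-Simonetti-Urz\'ua \cite{ESU}.
Monreal-Negrete-Urz\'ua \cite{MNU} classified the stable Horikawa surfaces with T-singularities and determined which can be limits when $p_g\ge10$.
Non-normal limits were studied by Rana-Rollenske \cite{RR}.

\subsection{Main result}

We consider the following problem.

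\begin{ques}
Let $X$ be a normal stable limit of smooth Horikawa surfaces.
What is the structure of $X$ if it is Gorenstein, and what are its non-Gorenstein singularities otherwise?
\end{ques}

The answer was found in \cite{AEHK}.
Write $\NG(X)$ for the set of non-Gorenstein points of $X$.
The singularities in the statement are recalled in Theorem~\ref{thm:sing}.

\begin{thm}[{\cite[Theorem 1.3]{AEHK}}]\label{thm:main}
Let $X$ be a normal stable surface with $K_X^2=2p_g-4$ which admits a $\QQ$-Gorenstein smoothing.
Then $X$ satisfies exactly one of the following conditions.
\begin{itemize}
\item[$(1)$] $X$ is Gorenstein, and its canonical map is a double covering of a surface of minimal degree in $\PP^{p_g-1}$.
\item[$(2)$] $p_g=4$, $X$ is Gorenstein, $|K_X|$ is composed with a pencil, and the bicanonical map is a double covering of an elliptic cone of degree $8$ in $\PP^8$.
\item[$(3)$] $\NG(X)$ consists of two T-singularities $\frac{1}{(p_g-1)^2}(1,p_g-2)$.
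\item[$(4)$] $p_g=3$, and $\NG(X)$ consists of one T-singularity $\frac1{50}(1,29)$.
\item[$(5)$] $p_g=3$, and $\NG(X)$ consists of one strictly lc point of type $(2,2,2,2)$.
\item[$(6)$] $p_g=3$, and $\NG(X)$ consists of one T-singularity $\frac1{50}(1,29)$ and two T-singularities $\frac14(1,1)$.
\item[$(7)$] $p_g=3$, and $\NG(X)$ consists of one T-singularity $\frac1{50}(1,29)$ and one strictly lc point of type $(2,2,2,2)$.
\end{itemize}
\end{thm}

We prove this theorem in full, without using any result of \cite{AEHK}, \cite{Che}, \cite{ESU} or \cite{MNU}.

\begin{rem}
The paper \cite{AEHK} also treats surfaces that are only locally smoothable, gives a criterion for global smoothability, and describes the boundary strata of the moduli space.
We do not reprove these further results.
Our argument uses the global smoothing from the start.
\end{rem}

\subsection{Outline of the proof}

The difficulty lies in the case where $|K_X|$ is composed with a pencil.
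The pencil is then an elliptic fibration on the minimal resolution $\pi\colon\tX\to X$, and the horizontal exceptional curves are one or two sections.
Let $a$ be the coefficient of such a section in $\pi^*K_X-K_{\tX}$.
Our strategy is to compute $a$ first and to read off the singularities afterwards.

The equality $K_X^2=2p_g-4$ bounds $a$ from above.
Lower bounds come from the smoothing, which forces certain pluricanonical forms to exist on $X$.
On a general elliptic fiber, an $m$-canonical form has a pole of order at most $ma$ at each section.
For example, suppose that the smooth fibers are double covers of scrolls, with hyperplane class $H$ and ruling $G$.
Let $D$ be the limit of the ramification curve and $N$ the limit of the pullback of $H+G$.
Then
\begin{equation}\label{eq:intro}
(p_g-1)K_X\sim D+(p_g-4)N.
\end{equation}
If there are two sections, intersecting this relation with a fiber shows that $a$ attains its upper bound.
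If there is one section, we use forms of degree $2$, $3$ and $4$ instead.
The outcome is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
sections & $p_g$ & $a$ & cases of Theorem~\ref{thm:main}\\ \hline
two & $\ge3$ & $(p_g-2)/(p_g-1)$ & (3)\\
one & $4$ & $1$ & (2)\\
one & $3$ & $1$ & (5)\\
one & $3$ & $4/5$ & (4), (6), (7)\\ \hline
\end{tabular}
\end{center}

In the first three rows $|K_X|$ has no fixed curve, so $X$ is Gorenstein away from the images of the sections.
In the last row we have to examine one fiber of a ruled surface.

\subsection{Relation to other works}

The proof in \cite{AEHK} first classifies all the surfaces with a canonical pencil and locally smoothable singularities, which gives a list of nineteen cases.
This requires a study of the blow-ups of each Kodaira fiber and a combinatorial theory of extended T-chains.
A classification of involutions on elliptic fibers then cuts the list down.
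The approach of \cite{MNU} to T-singularities is similar in spirit.
For $p_g=3$, \cite{ESU} combines tropical methods with the classification of the degenerations of $\PP^2$ by Hacking-Prokhorov \cite{HP}.
None of these classifications enters our proof, and neither does the recent description of the degenerations of Hirzebruch surfaces by Z\'u\~niga \cite{Zun}.

Several of our ingredients are known, and we include their short proofs.
\begin{itemize}
\item The extension of the canonical involution to the limit is used in \cite{FPRR,ESU,MNU,AEHK}.
Its eigenspaces in the canonical ring are used in \cite{FPRR} for surfaces with $K^2=1$ and $p_g=2$.
\item Proposition~\ref{prop:standard} is a special case of a theorem of Chen \cite{Che}.
The elliptic fibration appears in \cite{Che,AEHK}, and the division into one and two sections in \cite{MNU,AEHK}.
\item The bound on the Picard number of a degeneration of $\PP^2$, and the study of such a degeneration through a ruling of its resolution, go back to B\u{a}descu \cite{Bad} and Manetti \cite{Man}.
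\end{itemize}
The new step, as far as we know, is the determination of $a$ from \eqref{eq:intro} and from the pluricanonical forms of low degree.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} states the standard results on surfaces that we need.
Section~\ref{sec:inv} extracts from the smoothing all the global information used later.
Section~\ref{sec:std} treats the case of a two-dimensional canonical image.
Section~\ref{sec:nonstd} treats the case of a canonical pencil and completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notations and convention}

The ground field is $\CC$, and we follow \cite{KM} for singularities of pairs.

\begin{enumerate}
\item A \emph{normal stable Horikawa surface} is a normal projective surface $X$ with log canonical (lc) singularities, ample $K_X$ and $K_X^2=2p_g-4$, where $p_g=h^0(X,K_X)$.
Throughout the paper we put
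\[
d=p_g-2\ge1,\qquad n=p_g-1=d+1,\qquad R_m=H^0(X,mK_X).
\]
Thus $K_X^2=2d$.
As in \cite{AEHK}, we call $X$ \emph{standard} if its canonical image is a surface, and \emph{non-standard} if it is a curve.
\item A \emph{$\QQ$-Gorenstein smoothing} of $X$ is a flat projective family $\sX\to T$ over a smooth pointed curve $0\in T$ such that $K_{\sX}$ is $\QQ$-Cartier, $\sX_0=X$, and the other fibers are smooth.
\item On normal surfaces we use Mumford's pullback and intersection numbers of Weil divisors.
The pullback of an effective divisor to a resolution is effective.
If the divisor passes through a point $x$, its pullback contains the whole fiber over $x$.
\item A \emph{base point} of a linear system of Weil divisors is a point lying on every member.
Away from the base points the divisor class is Cartier.
\item The symbol $[b_1,\dots,b_r]$ denotes a chain of smooth rational curves with self-intersection numbers $-b_i$, and also the continued fraction $b_1-1/(b_2-1/\cdots)$.
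The chain with all $b_i\ge2$ and value $m/q$ in lowest terms resolves the cyclic quotient singularity $\frac1m(1,q)$ of \emph{order} $m$.
\end{enumerate}

\subsection{Log canonical surface singularities}

The \emph{index} of a point $p\in X$ is the least $m>0$ such that $mK_X$ is Cartier at $p$.
An lc point is \emph{strictly lc} if it is not klt.

\begin{thm}[{\cite[Proposition 3.10]{KSB}, \cite[Theorem 9.6]{Kaw}, \cite[3.39]{Kol13}}]\label{thm:sing}
Let $p\in X$ be an lc surface singularity with minimal resolution $\pi\colon\tX\to X$.
Write $\pi^*K_X=K_{\tX}+\Delta$, so that $\Delta$ has coefficients in $[0,1]$.
\begin{itemize}
\item[$(1)$] If $p$ is a T-singularity, that is, klt and $\QQ$-Gorenstein smoothable, then it is Du Val or a cyclic quotient singularity $\frac1{er^2}(1,erc-1)$ with $\gcd(r,c)=1$.
In particular, $\frac1b(1,1)$ with $b\ge3$ is a T-singularity only for $b=4$.
\item[$(2)$] If $p$ is strictly lc, it is one of the following.
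\begin{itemize}
\item[(a)] A simple elliptic singularity or a cusp.
The exceptional set is a smooth elliptic curve in the first case, and a nodal rational curve or a cycle of rational curves in the second.
The index is $1$.
\item[(b)] A point of type $(2,2,2,2)$.
The exceptional set is a chain, possibly of length one, with two further $(-2)$-curves attached to each end.
The index is $2$.
\item[(c)] A point of type $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, of index $3$, $4$ or $6$ respectively.
The exceptional set consists of a central smooth rational curve, with coefficient $1$ in $\Delta$, and three arms of the indicated orders.
An arm of order $m$ is either $[m]$, with coefficient $\frac{m-1}m$, or $[2,\dots,2]$, with coefficients $\frac{m-1}m,\dots,\frac1m$ counted from the center.
\end{itemize}
\end{itemize}
\end{thm}

In \cite{AEHK} the term ``type $(2,2,2,2)$'' includes an inequality for the self-intersection numbers.
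It holds automatically for $\QQ$-Gorenstein smoothable points by \cite[Theorem 1.2]{Pro}.

We identify singularities by the adjunction formula.

\begin{thm}[{\cite[3.35, 3.36]{Kol13}}]\label{thm:adj}
Let $Y$ be a normal projective surface and let $S+S'$ be a reduced divisor on $Y$ with $S\cong\PP^1$, where $S'=0$ is allowed.
Then
\[
(K_Y+S+S')\cdot S=-2+\sum_{x\in S}\varepsilon_x,
\]
where $\varepsilon_x\ge1$ unless $(Y,S+S')$ is plt at $x$.
The pair is plt at $x$ exactly when $x\notin S'$ and either $x$ is smooth, or $x$ is a cyclic quotient singularity whose chain meets the proper transform $\widetilde S$ of $S$ transversally, in an end curve only.
In this case $\varepsilon_x=1-1/m_x$, where $m_x\ge1$ is the order of $x$.
\end{thm}

Suppose that the pair is plt along $S$, and let $m_x/q_x$ be the value of the chain over a singular point $x\in S$, read from $\widetilde S$.
Computing the pullback of $S$ gives the usual formula
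\begin{equation}\label{eq:selfint}
S^2=\widetilde S^2+\sum_x q_x/m_x.
\end{equation}

\begin{cor}\label{cor:chain}
In Theorem~\ref{thm:adj}, assume that $(K_Y+S+S')\cdot S<-1$.
Then $S\cap S'=\emptyset$, and the preimage of $S$ in the minimal resolution of $Y$ is a chain which starts with $\widetilde S$ and has value $-S^2$.
\end{cor}

\begin{proof}
We have $\sum\varepsilon_x<1$, and every nonzero $\varepsilon_x$ is at least $\frac12$.
So the pair is plt along $S$, and $S$ contains at most one singular point of $Y$.
Now apply \eqref{eq:selfint}.
\end{proof}

\subsection{Smooth Horikawa surfaces}\label{subsec:smooth}

\begin{thm}[{\cite[\S1]{Hor}}]\label{thm:hor}
Let $X$ be a smooth Horikawa surface with $K_X$ ample.
Then $|K_X|$ defines a finite morphism $\varphi\colon X\to W$ of degree two onto a surface $W\subset\PP^n$ of degree $d$.
The surface $W$ is the plane $(d=1)$, the Veronese surface $(d=4)$, or a possibly singular rational normal scroll $(d\ge2)$.
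\end{thm}

Let $H$ be the hyperplane class of $W$, let $\sigma$ be the covering involution and let $D$ be the ramification divisor.
Since $p_g(W)=0$, the involution acts on $R_1$ by $-1$.
The formulas for a double covering give
\[
K_X\sim\varphi^*H,\qquad D\sim\varphi^*(H-K_W),\qquad \varphi_*\OO_X=\OO_W\oplus\OO_W(K_W-H).
\]
Let $R_m^{\pm}\subset R_m$ be the subspace on which $\sigma$ acts by $\pm(-1)^m$.
Then $R_m^+\cong H^0(mH)$ and $R_m^-\cong H^0(K_W+(m-1)H)$.
Hence, for $m\ge2$,
\begin{equation}\label{eq:hilb}
\dim R_m^+=\tfrac12(m+1)(dm+2),\qquad \dim R_m^-=\tfrac12(m-2)(dm-d-2).
\end{equation}

If $W$ is the plane, then $D$ is the divisor of a generator of $R_4^-$.
If $W$ is the Veronese surface, then $2D\sim5K_X$.
If $W$ is a scroll with ruling $G$, then $K_W\sim-2H+(d-2)G$, $H\cdot G=1$ and $h^0(H+G)=d+4$.
So in this case $N=\varphi^*(H+G)$ satisfies
\begin{equation}\label{eq:N}
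nK_X\sim D+(d-2)N,\qquad K_X\cdot N=2n,\qquad h^0(X,N)\ge n+3.
\end{equation}

\section{The limit of the canonical involution}\label{sec:inv}

From now on $X$ is a normal stable Horikawa surface which admits a $\QQ$-Gorenstein smoothing.
We show that the facts of Section~\ref{subsec:smooth} pass to $X$.

\begin{prop}\label{prop:limit}
There is an involution $\sigma$ of $X$ which acts on $R_1$ by $-1$ and has the following properties.
Here $R_m^\pm$ is the $\pm(-1)^m$-eigenspace of $\sigma$ in $R_m$, $D$ is the sum of the curves fixed pointwise by $\sigma$, and $W=X/\sigma$.
\begin{itemize}
\item[$(1)$] $R_2=R_2^+$ has dimension $3n$, and $R_3^-$ has dimension $d-1$.
\item[$(2)$] If $d\ge2$, then either $d=4$ and $2D\sim5K_X$, or there is a Weil divisor $N$ on $X$ satisfying \eqref{eq:N}.
\item[$(3)$] If $d=1$, then $D$ is the divisor of an element of $R_4^-$.
Moreover $H^2(W,\OO_W)=0$ and $W$ has Picard number one.
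\end{itemize}
\end{prop}

\begin{proof}
Let $\sX\to T$ be a $\QQ$-Gorenstein smoothing.
We are free to shrink $T$ and to make a finite base change, and we assume that $T$ is affine and $K_{\sX}$ is relatively ample.
By inversion of adjunction \cite{Kwk}, the pair $(\sX,X)$ is lc.
Since $X$ is Cartier and $\sX\setminus X$ is smooth, $\sX$ has canonical singularities.
Therefore $\OO_{\sX}(mK_{\sX/T})$ is Cohen-Macaulay \cite[Corollary 5.25]{KM}, and it restricts to $\OO_X(mK_X)$.

The $\OO(T)$-module $H^1(\sX,mK_{\sX/T})$ is torsion free for $m\ge1$.
Indeed, it vanishes for $m\ge2$ by Kawamata-Viehweg vanishing \cite[Theorem 1-2-5]{KMM}.
For $m=1$ it can be computed on a resolution, where Koll\'ar's torsion-freeness theorem \cite[Theorem 2.1]{Kol86} applies.
Hence $H^0(\sX,mK_{\sX/T})$ is a locally free module whose fiber at $0$ is $R_m$.
In particular, the general fiber is a smooth Horikawa surface with the same $p_g$ as $X$.

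The canonical involution of the generic fiber extends to $\sX$, because $\sX$ is its own canonical model over $T$.
Let $\sigma$ be its restriction to $X$.
The eigenspaces in $H^0(\sX,mK_{\sX/T})$ are direct summands, so their fibers have constant dimension.
Thus $\sigma$ acts on $R_1$ by $-1$, and (1) follows from \eqref{eq:hilb}.

The morphism $\sX\to T$ is smooth outside a finite set.
So a divisor on the generic fiber specializes to a Weil divisor on $X$, by taking its closure and restricting.
Specialization preserves linear equivalence and the intersection number with the canonical class, and it does not decrease $h^0$.
On the smooth locus of $\sX\to T$, the fixed scheme of the involution is smooth over $T$.
Hence the ramification divisor specializes to $D$.
After a base change, the ruling of a scroll is defined on the generic fiber.
So (2) and the first assertion of (3) follow from Section~\ref{subsec:smooth}.

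Finally, let $d=1$.
The space $H^2(W,\OO_W)$ is dual to the $\sigma$-invariant part of $R_1$, so it vanishes.
The quotient of $\sX$ is a flat family with special fiber $W$ and generic fiber $\PP^2$.
Every line bundle on $W$ extends to all infinitesimal neighborhoods of $W$, and hence to the family over $\widehat{\OO}_{T,0}$ by Grothendieck's existence theorem.
Intersection numbers are constant in this family, so $W$ has Picard number one.
\end{proof}

\section{Standard Horikawa surfaces}\label{sec:std}

\begin{prop}[cf.\ \cite{Che}]\label{prop:standard}
If $X$ is standard, then it satisfies Theorem~\ref{thm:main}~$(1)$.
\end{prop}

\begin{proof}
Let $\rho\colon Y\to X$ be a resolution on which the canonical map becomes a morphism.
Write $\rho^*|K_X|=|M|+Z$, where $|M|$ is free and $Z$ is an effective $\QQ$-divisor.
The canonical image spans $\PP^{d+1}$, so its degree is at least $d$.
The canonical map factors through $X/\sigma$, so $M^2\ge2d$.
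On the other hand,
\[
2d=(\rho^*K_X)^2=M^2+M\cdot Z+\rho^*K_X\cdot Z.
\]
It follows that $M^2=2d$ and $M\cdot Z=\rho^*K_X\cdot Z=0$.
Thus $Z$ is exceptional and $Z^2=0$, which forces $Z=0$.
So $|K_X|$ has no base points, and $K_X$ is Cartier.
The canonical morphism is finite since $K_X$ is ample.
As $M^2=2d$, it has degree two and its image has degree $d$.
\end{proof}

\section{Non-standard Horikawa surfaces}\label{sec:nonstd}

\subsection{The canonical pencil}

In this section $X$ is non-standard.

\begin{note}
Let $\pi\colon\tX\to X$ be the minimal resolution and put $P=\pi^*K_X=K_{\tX}+\Delta$.
The lift of $\sigma$ to $\tX$ is again denoted by $\sigma$.
We have $R_1=H^0(\tX,K_{\tX}+\lfloor\Delta\rfloor)$.
Let $Z$ be the fixed part of $|K_{\tX}+\lfloor\Delta\rfloor|$.
The moving part is composed with a pencil with irreducible general member $F$, parametrized by a smooth curve $C$ of genus $g$.
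It comes from a complete linear system $|A|$ of dimension $n$ on $C$, so $\nu=\deg A\ge n$.
Put $\delta=P\cdot F>0$.
Then
\begin{equation}\label{eq:basic}
P\equiv\nu F+Z+\{\Delta\},\qquad 2d=\nu\delta+P\cdot Z,\qquad \delta\le\frac{2d}{n}=2-\frac2n .
\end{equation}
By the \emph{coefficient} of an exceptional curve we mean its coefficient in $\Delta$.
We fix a nonzero form $\omega\in R_1$.
\end{note}

\begin{prop}\label{prop:pencil}
The following hold.
\begin{itemize}
\item[$(1)$] The pencil is a fibration $f\colon\tX\to C$ of genus one curves, the divisor of $\omega$ on $\tX$ is vertical, and $\delta=\Delta\cdot F$.
\item[$(2)$] The horizontal exceptional curves are one or two sections.
Each has coefficient at least $n/(n+2)$, and equality can hold only if $n=2$.
If there are two, then both coefficients are less than $1$.
\item[$(3)$] We have $g\le1$ and $\nu=n+g$.
If one of these sections has coefficient less than $1$, then $g=0$.
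\item[$(4)$] The involution $\sigma$ preserves every fiber and has four fixed points on $F$.
\end{itemize}
\end{prop}

\begin{proof}
Since $F$ is nef, \eqref{eq:basic} gives $\nu F^2\le\delta<2$.
As $\nu\ge2$, we get $F^2=0$, so the pencil is a morphism.
A horizontal component $S$ of $\lfloor\Delta\rfloor$ lies in $Z$, for otherwise $0=P\cdot S\ge\nu F\cdot S>0$.
So the horizontal part of $Z-\lfloor\Delta\rfloor$ is effective, and
\[
0\le(Z-\lfloor\Delta\rfloor)\cdot F=K_{\tX}\cdot F\le\delta<2.
\]
The number $K_{\tX}\cdot F$ is even, so it vanishes and $Z-\lfloor\Delta\rfloor$ is vertical.
This proves (1).

Let $S$ be a horizontal exceptional curve with coefficient $a$, and put $k=S\cdot F$ and $b=-S^2$.
By adjunction, the equality $P\cdot S=0$ reads
\begin{equation}\label{eq:adjS}
2-2p_a(S)=(1-a)b+(\Delta-aS)\cdot S.
\end{equation}
Thus $p_a(S)\le1$.
Suppose that $a<1$.
Then $p_a(S)=0$ and $(1-a)b\le2$.
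Moreover $S\not\subset Z$, because $Z-\lfloor\Delta\rfloor$ is vertical, so \eqref{eq:basic} gives $0=P\cdot S\ge nk-ab$.
These two inequalities imply
\[
a\ge\frac{nk}{nk+2}\ge\frac n{n+2},
\]
and this also holds when $a=1$.
If $a=n/(n+2)$, they give $b=n+2$, and then $(\Delta-aS)\cdot S=0$ by \eqref{eq:adjS}.
Every exceptional curve meeting $S$ has positive coefficient, so in this case there is no such curve besides $S$.
Hence $\pi(S)$ is a singularity $\frac1{n+2}(1,1)$, and $n=2$ by Theorem~\ref{thm:sing}~(1).

Now $0<\delta=\sum a_ik_i$, where the sum runs over the horizontal exceptional curves.
If $\sum k_i\ge3$, then $\delta\ge3n/(n+2)$.
If there is a bisection, then $\delta\ge2-2/(n+1)$.
If there are two sections and one has coefficient $1$, then $\delta\ge2-2/(n+2)$.
Each of these bounds exceeds $2-2/n$, contrary to \eqref{eq:basic}.
This proves (2).
A section is isomorphic to $C$, so (3) follows from \eqref{eq:adjS} and Riemann-Roch on $C$.

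By (3) the divisor $A$ is very ample.
Since $\sigma$ acts on $R_1$ by a scalar, it acts trivially on $C$.
For a local coordinate $t$ on $C$, the form $\omega/dt$ restricts to a nonzero holomorphic $1$-form on $F$, and $\sigma$ changes its sign.
This proves (4).
\end{proof}

Call a subspace $V\subset H^0(X,L)$, where $L$ is a Weil divisor, \emph{vertical} if the quotients of its nonzero elements all lie in $\CC(C)$.
A \emph{fiber on $X$} is the pushforward of a scheme-theoretic fiber of $f$.
The next two lemmas give upper and lower bounds for $\delta$.

\begin{lem}\label{lem:vertical}
Let $V\subset H^0(X,L)$ be vertical with $\dim V\ge2$, and put $\ell=\dim V-1+g$.
Then $K_X\cdot L\ge\ell\delta$.
If equality holds, every member of $|V|$ is a sum of $\ell$ fibers, and the only base points of $|V|$ are the images of the horizontal exceptional curves.
\end{lem}

\begin{proof}
The moving part of $|V|$ comes from a free linear system of dimension $\dim V-1$ on $C$.
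Since $g\le1$, this system has degree at least $\ell$.
The fixed part has positive degree with respect to $K_X$ unless it is zero.
Finally, if $x\in X$ is not the image of a horizontal exceptional curve, then $\pi^{-1}(x)$ lies in a single fiber of $f$, so $x$ is not a base point of the moving part.
\end{proof}

\begin{lem}\label{lem:pole}
Let $0\ne s\in R_m$.
The horizontal poles of the rational function $s/\omega^m$ lie on exceptional curves.
Along a horizontal exceptional curve $S$ with coefficient $a$, its pole has order at most $ma$.
If the order equals $ma$, then $mK_X$ is Cartier at $\pi(S)$ and is generated there by $s$.
\end{lem}

\begin{proof}
The effective divisor $\pi^*\dv_X(s)$ equals $\dv(s/\omega^m)+m\dv_{\tX}(\omega)+m\Delta$, and the middle term is vertical.
If the order equals $ma$, this divisor does not contain $S$, so $\dv_X(s)$ does not pass through $\pi(S)$.
\end{proof}

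Note that $s/\omega^m$ is $\sigma$-invariant for $s\in R_m^+$ and anti-invariant for $s\in R_m^-$.

Let $\hX$ be the normalization of the image of $\tX$ in $X\times C$.
It is obtained from $\tX$ by contracting the vertical exceptional curves.
We use the same letters for $F$, for the sections and for their images on $\hX$.

\subsection{Case of two sections}

\begin{prop}\label{prop:two}
If there are two horizontal exceptional curves, then $X$ satisfies Theorem~\ref{thm:main}~$(3)$.
\end{prop}

\begin{proof}
Let $S_1$ and $S_2$ be the two sections.
By Proposition~\ref{prop:pencil}, their coefficients are less than $1$, $g=0$, $\nu=n$, and
\begin{equation}\label{eq:lower}
\delta\ge\frac{2n}{n+2},\quad\text{with strict inequality if } n\ge3.
\end{equation}

\emph{Step 1: $\sigma$ exchanges $S_1$ and $S_2$.}
Otherwise it fixes both pointwise.
For $s\in R_2=R_2^+$, the restriction of $s/\omega^2$ to $F$ is then an invariant function with at most simple poles at two fixed points.
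An invariant function has even order at a fixed point, so this restriction is constant.
Thus $R_2$ is vertical, and Lemma~\ref{lem:vertical} gives
\[
4(n-1)\ge(3n-1)\frac{2n}{n+2}.
\]
This says that $n^2-3n+4\le0$, which is false.

So the two sections have the same coefficient $a=\delta/2$.
The four fixed points of $\sigma$ on a general fiber $F$ lie on the proper transform $\widetilde D$ of $D$, and $\widetilde D\cdot F=4$.

\emph{Step 2: $n\delta\ge2d$.}
For $d=1$ this is \eqref{eq:lower}.
If $d=4$ and $2D\sim5K_X$, then $5\delta\ge2\widetilde D\cdot F=8$.
In the remaining case $d\ge2$ and there is a divisor $N$ satisfying \eqref{eq:N}.
If $H^0(X,N)$ were vertical, Lemma~\ref{lem:vertical} would give $2n\ge(n+2)\delta$, contrary to \eqref{eq:lower}.
So $|N|$ induces a moving linear system on the elliptic curve $F$, and the proper transform $\widetilde N$ of a general member has $\widetilde N\cdot F\ge2$.
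Pulling back the first relation of \eqref{eq:N}, we obtain
\[
n\delta\ge\widetilde D\cdot F+(d-2)\widetilde N\cdot F\ge4+2(d-2)=2d.
\]

\emph{Step 3: the singularities.}
By Step 2 and \eqref{eq:basic}, we have $a=d/n$ and $P\cdot Z=0$.
Equality holds in Lemma~\ref{lem:vertical} for $V=R_1$, so $X$ is Gorenstein away from $\pi(S_1)$ and $\pi(S_2)$.
The divisor $Z-\lfloor\Delta\rfloor$ is vertical and exceptional, so $K_{\hX}\equiv nF$.
On $\hX$, the equality $(K_{\hX}+aS_1+aS_2)\cdot S_i=0$ now gives
\[
(S_1+S_2)\cdot S_i=-\frac{n^2}{d},\qquad (K_{\hX}+S_1+S_2)\cdot S_i=n-\frac{n^2}d=-\frac nd<-1.
\]
By Corollary~\ref{cor:chain}, the sections are disjoint on $\hX$, and each $\pi(S_i)$ is resolved by a chain of value $n^2/d$.
These are two distinct points of type $\frac1{n^2}(1,d)$.
\end{proof}

\subsection{Case of one section with $p_g\ge4$}

For the rest of the section there is a single horizontal exceptional curve $S$.
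It is fixed pointwise by $\sigma$, and its coefficient is $a=\delta$.
Put $p=\pi(S)$.
The following lemma holds for all $p_g\ge3$.

\begin{lem}\label{lem:one}
\phantom{A}
\begin{itemize}
\item[$(1)$] If $R_2$ is not vertical, then $a=1$ and $p$ is not a base point of $|2K_X|$.
\item[$(2)$] If $0\ne s\in R_m^-$, then $ma\ge3$.
If $ma=3$, then $mK_X$ is Cartier at $p$ and is generated there by $s$.
\item[$(3)$] The point $p$ is not a cusp.
\end{itemize}
\end{lem}

\begin{proof}
A nonconstant function on $F$ which is regular outside $S\cap F$ has a pole of order at least $2$ there.
If the function is anti-invariant, this order is odd.
So (1) and (2) follow from Lemma~\ref{lem:pole}.
If $p$ were a cusp, the smooth curve $S$ would be part of an exceptional cycle.
The rest of the cycle would be connected and vertical, so it would lie in one fiber.
It would meet the section $S$ twice, which is impossible.
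\end{proof}

\begin{prop}\label{prop:cone}
If $d\ge2$, then $X$ satisfies Theorem~\ref{thm:main}~$(2)$.
\end{prop}

\begin{proof}
We have $\dim R_3^-=d-1>0$.
By Lemma~\ref{lem:one}~(2), $a=1$, the divisor $3K_X$ is Cartier at $p$, and no nonzero element of $R_3^-$ vanishes at $p$.
Hence $\dim R_3^-=1$.
So $d=2$, $p_g=K_X^2=4$ and $\dim R_2=9$.
By Theorem~\ref{thm:sing} and Lemma~\ref{lem:one}~(3), the point $p$ is simple elliptic, or it has type $(3,3,3)$ with central curve $S$.

Suppose that it has type $(3,3,3)$, so that $g=0$.
Then $2K_X$ is not Cartier at $p$, and $R_2$ is vertical by Lemma~\ref{lem:one}~(1).
Equality holds in Lemma~\ref{lem:vertical} for $V=R_2$, so $2\dv_X(\omega)$ is a sum of eight fibers.
The singular points of $\hX$ on $S$ have order $3$, so $3S$ is Cartier on $\hX$.
It has degree $3$ on the fibers, and therefore no fiber is twice a Weil divisor.
It follows that each of the eight fibers occurs an even number of times, and $\dv_X(\omega)$ is a sum of four fibers.
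Since $C\cong\PP^1$, this gives $p_g\ge5$, a contradiction.

Thus $p$ is simple elliptic, $g=1$ and $\deg A=4$.
Equality holds in Lemma~\ref{lem:vertical} for $V=R_1$.
So $K_X\sim\pi_*f^*A$ and $p$ is the only base point of $|K_X|$.
In particular $X$ is Gorenstein.
The same lemma shows that $R_2$ is not vertical, because $2K_X^2=8<9$.
By Lemma~\ref{lem:one}~(1), the system $|2K_X|$ is free, and it defines a finite morphism $X\to\PP^8$.
The subspace $H^0(C,2A)\subset R_2$ has dimension $8$.
It gives a projection from a point of $\PP^8$ which maps the bicanonical image onto the elliptic normal curve $C\subset\PP^7$ of degree $8$.
The image is therefore the cone over this curve.
Since $(2K_X)^2=16$, the morphism has degree two.
\end{proof}

\subsection{Case of one section with $p_g=3$}

Now $d=1$, $K_X^2=2$ and $\dim R_2=6$.

\begin{prop}\label{prop:2222}
If $R_2$ is not vertical, then $X$ satisfies Theorem~\ref{thm:main}~$(5)$.
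\end{prop}

\begin{proof}
By Lemma~\ref{lem:one}~(1), $a=1$ and $2K_X$ is Cartier at $p$.
Lemma~\ref{lem:vertical} for $V=R_1$ reads $2\ge2+g$.
So $g=0$, and $X$ is Gorenstein away from $p$.
The point $p$ is strictly lc, and it is neither simple elliptic nor a cusp.
By Theorem~\ref{thm:sing} it has type $(2,2,2,2)$.
\end{proof}

From here on we assume that $R_2$ is vertical.
Lemma~\ref{lem:vertical} gives $4\ge5a$, and $R_4^-\ne0$ gives $4a\ge3$.
Thus $g=0$, and $\mu=2/a$ satisfies
\begin{equation}\label{eq:range}
\frac34\le a\le\frac45,\qquad \frac52\le\mu\le\frac83 .
\end{equation}
Let $\psi\colon\hX\to\hW=\hX/\sigma$ be the quotient, put $\oS=\psi(S)$, and let $\tW$ be the minimal resolution of $\hW$.
The morphism $\hW\to W$ contracts only $\oS$.
By Proposition~\ref{prop:pencil}~(4), the general fiber of $\hW\to C\cong\PP^1$ is a smooth rational curve, and $\oS$ is a section.

\begin{lem}\label{lem:rank}
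Every fiber of $\hW\to C$ has irreducible support.
On $\hX$ we have $K_{\hX}\equiv\mu F$ and $S^2=-\mu^2/2$.
\end{lem}

\begin{proof}
The surface $\tW$ is rational, so $H^1(\tW,\OO_{\tW})=0$.
Since $H^2(W,\OO_W)=0$, the Leray spectral sequence shows that $W$ has rational singularities.
Hence $W$ is $\QQ$-factorial, and all its Weil divisors are numerically proportional by Proposition~\ref{prop:limit}~(3).
So the numerical classes of Weil divisors on $\hW$ are spanned by $\oS$ and a fiber.
A component of a fiber is then numerically proportional to the fiber, which proves the first assertion.

The $\sigma$-invariant divisors $\dv_X(\omega)$ and $\pi_*F$ are pullbacks of $\QQ$-divisors on $W$, so they are also proportional.
Intersecting with $K_X$ gives $K_X\equiv\mu\,\pi_*F$.
Thus $K_{\hX}-\mu F\equiv cS$ for some $c$, and intersecting with $F$ gives $c=0$.
Finally, $(K_{\hX}+aS)\cdot S=0$ gives $S^2=-\mu/a=-\mu^2/2$.
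\end{proof}

\begin{lem}\label{lem:50}
We have $a=\frac45$, and $p$ has type $\frac1{50}(1,29)$.
\end{lem}

\begin{proof}
Suppose that $p$ is strictly lc.
Its index multiplied by $a$ is an integer.
By \eqref{eq:range} and Theorem~\ref{thm:sing}, we must have $a=\frac34$, the type is $(2,4,4)$, and $S$ is the curve next to the central curve $E$ on an arm of order $4$.
The involution preserves this arm.
It also preserves the other two, as they have different orders.
So it fixes three points of $E\cong\PP^1$, and hence all of $E$.
Then the fixed locus of $\sigma$ on the smooth surface $\tX$ is singular at $E\cap S$, which is impossible.

Therefore $p$ is a T-singularity.
It is not Du Val, so it is cyclic.
Thus $(\hX,S)$ is plt along $S$, and $S$ contains at most two singular points of $\hX$.
Let $m_1\le m_2$ be their orders, where the value $1$ is allowed.
Theorem~\ref{thm:adj} and Lemma~\ref{lem:rank} give
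\[
\frac1{m_1}+\frac1{m_2}=\frac{\mu^2}2-\mu,\qquad\text{that is,}\qquad(\mu-1)^2=1+\frac2{m_1}+\frac2{m_2}.
\]
By \eqref{eq:range} we have $\frac58\le\frac1{m_1}+\frac1{m_2}\le\frac89$, which leaves the following possibilities.
\[
\begin{array}{c|ccccccc}
(m_1,m_2)&(2,3)&(2,4)&(2,5)&(2,6)&(2,7)&(2,8)&(3,3)\\ \hline
(\mu-1)^2&8/3&5/2&12/5&7/3&16/7&9/4&7/3
\end{array}
\]
Since $\mu$ is rational, $(m_1,m_2)=(2,8)$ and $\mu=\frac52$.
So $a=\frac45$ and $S^2=-\frac{25}8$ on $\hX$.
Let $-b$ be the self-intersection number of $S$ on $\tX$, and let $8/q$ be the value of the chain of order $8$.
By \eqref{eq:selfint} we have $\frac{25}8=b-\frac12-\frac q8$ with $0<q<8$, so $q=3$ and $b=4$.
As $\frac83=[3,3]$, the chain over $p$ is $[2,4,3,3]=\frac{50}{29}$.
\end{proof}

\begin{lem}\label{lem:ruled}
The surface $\hW\setminus\oS$ is smooth or has exactly one singular point, which has type $\frac14(1,1)$.
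\end{lem}

\begin{proof}
Let $\widehat D$ be the proper transform of $D$ on $\hX$.
The ramification divisor of $\psi$ is $S+\widehat D$, so $\widehat D\cdot F=3$.
Since $D\sim4K_X\equiv10\,\pi_*F$, we get $\widehat D\equiv10F+3S$.
Therefore
\[
\psi^*\oS=2S,\qquad \psi^*(K_{\hW}+\oS)=K_{\hX}+S-\widehat D\equiv-\tfrac{15}2F-2S.
\]
Intersecting with $S$ gives $\oS^2=-\frac{25}4$ and $(K_{\hW}+\oS)\cdot\oS=-\frac54$.
By Corollary~\ref{cor:chain}, the preimage of $\oS$ in $\tW$ is the chain $[7,2,2,2]=\frac{25}4$.
It consists of the section followed by three $(-2)$-curves $E_1$, $E_2$, $E_3$.

Let $\Phi$ be a reducible fiber of the ruling $\tW\to C$.
It is a tree of smooth rational curves.
By Lemma~\ref{lem:rank}, it consists of one curve $\Gamma$ and of curves $E$ exceptional over $\hW$, which have $E^2\le-2$.
The equality $K_{\tW}\cdot\Phi=-2$ shows that $\Gamma$ is a $(-1)$-curve and that the multiplicities in $\Phi$ satisfy
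\begin{equation}\label{eq:mult}
m_\Gamma=2+\sum_E m_E(-E^2-2).
\end{equation}
In particular $m_\Gamma\ge2$, so the section meets $\Phi$ in an exceptional curve, which must be $E_1$.
Hence $\Phi$ is the only reducible fiber, and $m_{E_1}=1$.
The chain $E_1+E_2+E_3$ meets the rest of $\Phi$ in a single point, which lies on $\Gamma$.
We use that $\Phi$ has degree zero on each of its components.
\begin{itemize}
\item If $\Gamma$ meets $E_1$, then $m_{E_1}=3m_{E_3}$, which is impossible.
\item If $\Gamma$ meets $E_2$, then $E_1,E_2,E_3,\Gamma$ have multiplicities $1,2,1,2$.
Since $\Phi\cdot\Gamma=0$, there is no further component.
\item If $\Gamma$ meets $E_3$, the multiplicities are $1,2,3,4$.
Then $\Gamma$ meets exactly one further component $E$, and $m_E=1$.
From $\Phi\cdot E=0$ we get $-E^2\ge4$, with equality only if $E$ meets no component other than $\Gamma$.
By \eqref{eq:mult}, equality holds.
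\end{itemize}
So the only possible exceptional curve over $\hW\setminus\oS$ is a single $(-4)$-curve.
\end{proof}

\begin{prop}\label{prop:50}
If $R_2$ is vertical, then $X$ satisfies one of $(4)$, $(6)$ and $(7)$ of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:50}, it remains to find the non-Gorenstein points of $X\setminus\{p\}$, which is a double covering of $\hW\setminus\oS$.
Over a smooth point, a normal double covering is a hypersurface, hence Gorenstein.
So (4) holds if $\hW\setminus\oS$ is smooth.
Otherwise let $w$ be its singular point, of type $\frac14(1,1)$.

Since $a=\frac45$, equality holds in Lemma~\ref{lem:vertical} for $V=R_2$.
Thus $p$ is the only base point of $|2K_X|$, and we can choose $x\in R_2$ which generates $\OO_X(2K_X)$ at the points over $w$.
Let $s\in R_4^-$ have divisor $D$.
Near these points, $y=s/x^2$ is an anti-invariant function with divisor $D$.
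Every regular anti-invariant function vanishes on $D$ and is therefore divisible by $y$.
So over a neighborhood $U$ of $w$, the surface $X$ is the Cartier divisor $y^2=h$ in $U\times\mathbb A^1$, where $h\in\OO(U)$.
In particular, $X$ is not Gorenstein at the points over $w$.

If $h(w)\ne0$, the covering is \'etale over $w$, and (6) holds.
If $h(w)=0$, there is one point over $w$.
The $(-4)$-curve $E$ over $w$ has discrepancy $-\frac12-\frac12\operatorname{ord}_E(h)\le-1$ with respect to the pair $(U,\frac12\dv(h))$.
By \cite[Proposition 5.20]{KM}, the point over $w$ is not klt.
It is thus strictly lc of index $2$, so it has type $(2,2,2,2)$, and (7) holds.
\end{proof}

\subsection{Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ is standard, then (1) holds by Proposition~\ref{prop:standard}.
Otherwise there are one or two horizontal exceptional curves by Proposition~\ref{prop:pencil}.
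If there are two, then (3) holds by Proposition~\ref{prop:two}.
If there is one and $p_g\ge4$, then (2) holds by Proposition~\ref{prop:cone}.
If there is one and $p_g=3$, then one of (4)--(7) holds by Propositions~\ref{prop:2222} and~\ref{prop:50}.

The cases exclude one another.
Indeed, (1) and (2) differ in the dimension of the canonical image, and any other two cases differ in their non-Gorenstein singularities.
\end{proof}

\end{document}
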